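\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\le{\leqslant}\def\ge{\geqslant}\def\eps{\varepsilon}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\F{\mathbb F}
\def\E{\mathbb E}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\cQ{\mathcal Q}\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fs{\mathfrak s}
\def\vu{\mathbf u}\def\vv{\mathbf v}\def\vc{\mathbf c}\def\vX{\mathbf X}
\def\vZ{\mathbf Z}\def\e{\mathbf e}
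\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\size}{size}

\begin{document}

\title[Short segments of the matrix generator]{Short segments of the matrix pseudorandom number generator beyond the Vinogradov--Korobov range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an integer matrix $A$ with irreducible nondegenerate characteristic polynomial, and let $\vu_{n+1}\equiv A\vu_n\pmod q$. We show that every segment of the period of length $N\ge\exp((\log q)^{1/2+\eps})$ puts at least $N/(\log\log q)^{C}$ of the points $\vu_n/q$ into each fixed cube. The modulus may be a power of a fixed inert prime, where the known range had the Vinogradov--Korobov exponent $2/3$. It may also belong to a class containing all primes and all squarefree numbers, and for this class the exponent $1/2$ is best possible. The proof rests on an inverse theorem for linear forms of small entropy, valid in every finite abelian group, and on a sumset estimate for sparse subsets of geometric progressions.
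\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix congruential generators}
Fix a nonsingular $d\times d$ integer matrix $A$ with characteristic polynomial $f$. We assume throughout that $f$ is irreducible over $\Q$ and \emph{nondegenerate}: no root of $f$, and no quotient of two distinct roots, is a root of unity. For a modulus $q$ coprime to $\det A$ and a vector $\vu_0\in\Z^d$, the rule
$$
\vu_{n+1}\equiv A\vu_n\pmod q,\qquad n=0,1,\ldots,
$$
defines a purely periodic sequence. Let $\tau$ be its least period. Only a tiny part of the period is ever used, so the central question is how soon the points
\begin{equation}\label{eq:points}
\vu_n/q\in\R^d/\Z^d,\qquad 0\le n<N,
\end{equation}
spread over the torus.

Let $q$ be a power of a fixed prime modulo which $f$ is irreducible. Korobov~\cite{Kor} for $d=1$, and M\'erai and Shparlinski~\cite{MS} in general, found cancellation in the associated exponential sums when
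\begin{equation}\label{eq:VK}
N\ge\exp\bigl(c(\log q)^{2/3}\bigr).
\end{equation}
The exponent $2/3$ comes from Vinogradov's method for Weyl sums of growing degree. That method is not available for prime $q$, a contrast raised in~\cite[Section~5]{MS}. Here we reach the exponent $1/2$, for both kinds of moduli, in the problem of bounding the number of points in a cube from below.

\subsection{Our results}
We consider moduli $q$, coprime to $\det A$, of two types:
\begin{itemize}
\item[(P)] $q=p^t$, where $p$ is a fixed prime and $f$ is irreducible modulo $p$;
\item[(S)] for every prime power $p^t\mid q$, the matrix $A$ has the same order modulo $p^t$ as modulo~$p$.
\end{itemize}
Type (P) is the setting of~\cite[Theorem~1.2]{MS}. Type (S) includes all primes and all squarefree numbers coprime to $\det A$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $C=C(\eps)$ with the following property. Let $q$ be of type {\rm(P)} or {\rm(S)}, and large in terms of $A$, $\eps$ and, for type {\rm(P)}, $p$. If
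$$
\exp\bigl((\log q)^{1/2+\eps}\bigr)\le N\le\tau,
$$
then every cube of side $(\log\log q)^{-1/(5d)}$ contains at least $N(\log\log q)^{-C}$ of the points~\eqref{eq:points}.
\end{theorem}

The vector $\vu_0$ is arbitrary, so the theorem applies to every segment. The case $d=1$ is the problem on digits studied in~\cite{Kor}.

\begin{cor}\label{cor:digits}
Fix $g\ge2$, $\eps>0$ and a string of base $g$ digits. Let $q$ be large and coprime to $ag$, and either squarefree or a power of a fixed prime. Then the string starts at $N(\log\log q)^{-C}$ or more of any $N$ consecutive positions in the expansion of $a/q$, provided that $N$ lies between $\exp((\log q)^{1/2+\eps})$ and the period.
\end{cor}

The exponent $1/2$ in Theorem~\ref{thm:main} cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $d=1$, $A=g\ge2$ and $0<\eps<1/2$. For infinitely many $q$ of type {\rm(S)} there is a sequence of period $\tau\ge\exp((\log q)^{1/2-\eps})$ with at most $\tau(\log q)^{-\eps}$ of its $\tau$ points in $[1/3,2/3]$.
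\end{theorem}

These results have two limitations. Theorem~\ref{thm:main} misses the expected count by a power of $\log\log q$, and we do not prove that the discrepancy tends to zero below the range~\eqref{eq:VK}. Also, the moduli in Theorem~\ref{thm:sharp} have many prime factors, and we make no claim of optimality for primes or prime powers.

The proof runs as follows. If a cube is almost avoided, then long linear combinations of terms of the sequence fail to have full entropy. Proposition~\ref{prop:inverse} converts this into a subset of the segment whose iterated sumsets are small. Proposition~\ref{prop:sumset} shows that no such subset exists.

\subsection{Related results}
For prime powers we know of no earlier result that places even one point in each fixed cube below the range~\eqref{eq:VK}. Vandehey~\cite{Van} treats $d=1$ by differencing, for moduli composed of a fixed set of primes and $\log N$ of order $\log q/\log\log q$. For prime $q$, Bourgain, Glibichuk and Konyagin~\cite{BGK} proved equidistribution of multiplicative subgroups of order $q^\eps$, and Bourgain~\cite{Bou10} reached order $\exp(c\log q/\log\log q)$. For subgroups of polylogarithmic order, Konyagin~\cite{Kon} and Bourgain~\cite{Bou09} exclude concentration in very short intervals around zero.

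We use the entropy method of Tao~\cite{Tao} and of Gowers, Green, Manners and Tao~\cite{GGMT}. Lemma~\ref{lem:growth} adapts Raghavan's idea~\cite{Rag} that a variable which cannot be improved by passing to fibres has slowly growing sums. In $\F_p^n$ with $p$ fixed, inverse theorems related to Proposition~\ref{prop:inverse} are due to Cohen and Zakharov~\cite{CZ} and to Leng and Mili\'cevi\'c~\cite{LM}. The latter also exploit exchangeability, as we do in Section~\ref{sec:mainproof}. Lemma~\ref{lem:stable} is in the spirit of results on almost invariant subspaces~\cite{KP}, and its use of a minimiser recalls Petridis~\cite{Pet}.

\subsection{Notation}
The constants in $O(\cdot)$ and $\ll$ may depend on $A$, $\eps$ and, for type (P), on $p$. We take $\eps\le1/2$. The letter $L$ denotes a sufficiently large integer, and $\ell=\lceil\log L\rceil$. We write $\e(z)=\exp(2\pi iz)$, and $\|z\|$ is the distance from $z$ to $\Z$. Intervals of indices consist of integers.

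For a subset $B$ of an abelian group, $|B|$ is its cardinality, $nB$ is its $n$-fold sumset, and $\langle B\rangle$ is the set of its combinations with coefficients $0,\pm1$. Dilates are written $\lambda\cdot B$. We call $B$ \emph{symmetric} if $0\in B=-B$.

\section{Background on entropy}

In this section and the next, $G$ is a finite abelian group with $\log|G|\le L$.

\subsection{Basic inequalities}
Random variables take finitely many values. We write $H$, $I$, $D(\cdot\,\|\,\cdot)$ and $\TV$ for entropy, mutual information, relative entropy and total variation distance. We freely use the chain rule, the data processing inequality, Fano's inequality and Pinsker's inequality $\TV\le\sqrt{D/2}$. We also use
\begin{equation}\label{eq:common}
H(W)\le I(X;Y)+H(W\mid X)+H(W\mid Y)
\end{equation}
and, for independent $G$-valued $U,V,V'$ and arbitrary $U'$,
\begin{gather}
H(U+V+V')-H(U+V')\le H(U+V)-H(U)=I(V;U+V),\label{eq:KV}\\
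I(V;U+V)\le\sum_v\PP(V=v)\,D(U+v\,\|\,U').\label{eq:div}
\end{gather}
Equality holds in~\eqref{eq:div} for $U'=U+V$.

Markov's inequality gives a \emph{selection principle}. If $\xi_0,\ldots,\xi_3$ are nonnegative, $\E\xi_0\le\psi$ and $\Lambda\ge1$, then some outcome has $\xi_0\le(1+1/\Lambda)\psi$ and $\xi_i\ll\Lambda\,\E\xi_i$ for $i\ge1$.

A \emph{pair} $(U,Z)$ is a $G$-valued variable $U$ together with side information $Z$. When independent pairs are added, the side information of the sum consists of that of all the summands.

\begin{lemma}\label{lem:periods}
Let $(U,Z)$ be a pair, let $\lambda_1,\ldots,\lambda_b$ be endomorphisms of $G$ with $b\le L^7$, and let $n\ge L^{10}$. Suppose that the sum of $n^8$ independent copies of each of $\lambda_1U,\ldots,\lambda_bU$ has entropy at most $E$ given its side information. Then there are a symmetric set $\cW$ and points $u_z\in G$ such that
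$$
\PP(U-u_Z\notin\cW)\le L^{-10},\qquad \log\Bigl|n\bigcup_j\lambda_j\cdot\cW\Bigr|\le E+2 .
$$
\end{lemma}

\begin{proof}
We may assume $E\le L$. Add the copies in $n^8$ rounds, with one copy of each $\lambda_jU$ per round. Some round increases the conditional entropy by at most $L/n^8$. Hence we can fix the side information of the earlier rounds so that their sum $Y$, and the increase $\delta$ in this round, satisfy $H(Y)+\delta n^8/L\le E+1$. Then $H(Y)\le E+1$ and $I(\lambda_jU;Y+\lambda_jU\mid Z)\le\delta\le2L^2/n^8$.

The function $|y|_Y=\TV(Y+y,Y)$ is even and subadditive. Let $\cW$ be the set of $w$ with $|\lambda_jw|_Y\le1/(nL^2)$ for all $j$. If $U,U'$ are conditionally independent copies given $Z$, then $\E|\lambda_j(U-U')|_Y\le2L/n^4$ by Pinsker's inequality. Thus $\PP(U-U'\notin\cW)\le2bL^3/n^3\le L^{-10}$, and averaging gives the points $u_z$.

Finally, let $T$ be uniform on $n\bigcup_j\lambda_j\cdot\cW$ and independent of $Y$. Then $\TV(Y+T,Y)\le L^{-2}$, so $H(T)\le H(Y+T)\le H(Y)+1$ by Fano's inequality.
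\end{proof}

\subsection{Entropy modulo a set}
Let $B\subseteq G$ be symmetric and put $\rho=L^{20}$. For $s\ge1$ we define a random partition of $G$ as in~\cite{CKR}. Choose an integer $r\in[0,\rho^s/2]$ and an ordering of $G$ uniformly at random. Put $x$ and $y$ in the same cell if $x+rB$ and $y+rB$ have the same first element.

Two points of a cell differ by an element of $\rho^sB$. If $x-y\in nB$ and $r\ge n$, then $x$ and $y$ are separated with conditional probability at most
$$
1-\frac{|(r-n)B|}{|(r+n)B|}\le\log|(r+n)B|-\log|(r-n)B|.
$$
Averaging over $r$ bounds the probability of separation by $6nL/\rho^s$.

We write $[X]_s$ for the cell containing $X$. Different brackets use independent partitions, and all entropies are conditioned on the partitions. Put $H_s(X)=H([X]_s)$. When a second set $B'$ is present, its brackets and entropies are written $[X]'_s$ and $H'_s(X)$.

We say that $Y$ \emph{nearly determines} $W$ if $H(W\mid Y)\le L^{-5}$. Fano's inequality gives the following rule, which we use without further comment.
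\begin{quote}
If, with probability at least $1-L^{-7}$, the variable $X$ differs from a function of $Y$ by an element of $L^{12}\rho^{s-1}B$, then $Y$ nearly determines $[X]_s$.
\end{quote}
In particular, $[X_1]_s,\ldots,[X_n]_s$ nearly determine $[\pm X_1\pm\cdots\pm X_n]_{s'}$ when $s'>s$ and $n\le L^{12}$. If $B=\{0\}$, the cells are points and $n$ is unrestricted.

\begin{lemma}\label{lem:growth}
Let $V,V'$ be independent and identically distributed. Suppose that $H_s(V+V')-H_{s+1}(V)\le\delta$, where $\delta\ge L^{-5}$.
\begin{itemize}
\item[(i)] There is $\cG\subseteq G$ with $|\cG|\ll H_s(V)+1$ such that $H_1'(V)\ll\ell\delta$ for $B'=\langle\cG\rangle+\rho^{s+14\ell}B$.
\item[(ii)] Let $B=\{0\}$ and let $S\in[\ell^2,L]$ be an integer. There is a symmetric set $B'$ with $\log|2^{3S}B'|\le(1+\frac1{4S})H(V)+3$ and $H_1'(V)\ll S^2\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\eta<1$. For a pair $(V,Z)$ with independent copies $(V_i,Z_i)$, put
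$$
\phi_u(n)=H_u(V_1+\cdots+V_n\mid\vZ),\qquad \Theta(Z)=\phi_s(2)+(1+\eta)I(V;Z),
$$
where $\vZ=(Z_1,\ldots,Z_n)$. Choose $Z$ with $\Theta(Z)$ within $2^{-30L}$ of the infimum. Conditioning on $V_2$ shows that $\phi_s(2)\ge H_{s+1}(V)-I(V;Z)-L^{-5}$. Comparison with constant side information therefore gives
\begin{equation}\label{eq:info}
I(V;Z)\le3\delta/\eta.
\end{equation}

We claim that for $u\ge s$ and $n\le L^{10}$, and for $n\le2^{24L}$ when $B=\{0\}$,
\begin{equation}\label{eq:double}
\phi_{u+1}(2n)\le(1+\eta)\phi_u(n)+3L^{-5}.
\end{equation}
Take further copies $(V_i',Z_i')$. Put $C=[\sum V_i]_u$, $C'=[\sum V_i']_u$ and $R_i=[V_i+V_i']_s$. Give $V_i$ the side information $Z_i^*=(\vZ,V_1,\ldots,V_{i-1},C)$, which includes the partition defining $C$. By the chain rule,
$$
\sum_{i=1}^nI(V_i;Z_i^*)=nI(V;Z)+\phi_u(n).
$$
The first terms of the quantities $\Theta(Z_i^*)$ add up to at most
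$$
H(R_1,\ldots,R_n\mid\vZ,\vZ',C,C')=n\phi_s(2)-I(R_1,\ldots,R_n;C,C'\mid\vZ,\vZ').
$$
Both $(R_i)$ and $(C,C')$ nearly determine $[\sum(V_i+V_i')]_{u+1}$. By~\eqref{eq:common}, the last mutual information is at least $\phi_{u+1}(2n)-2L^{-5}$. Since $\Theta(Z_i^*)\ge\Theta(Z)-2^{-30L}$, we obtain~\eqref{eq:double}.

For (ii), take $\eta=1/(200S^2)$. Iterating~\eqref{eq:double}, we find that the sum of $2^{24S}$ copies has conditional entropy at most $(1+\frac1{4S})H(V)+1$. Apply Lemma~\ref{lem:periods} with $n=2^{3S}$ and take $B'=\cW$. Then $Z$ nearly determines $[V]_1'$, and~\eqref{eq:info} gives the result.

For (i), take $\eta=1/\ell$, $n=2^i\in[L^9,2L^9)$ and $u=s+i\le s+14\ell$. Then $\phi_u(n)\ll H_s(V)+1$. Let $V_j''$ be a conditionally independent copy of $V_j$ given $Z_j$. Go through the differences $V_j-V_j''$ in order. Keep a difference if it is not in $\langle\cG\rangle+\rho^uB$, where $\cG$ is the set of those kept so far.

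Distinct subset sums of $\cG$ do not differ by an element of $\rho^uB$. Choosing between $V_j$ and $V_j''$ at random for each $j\le n$ therefore shows that $\E|\cG|\log2\le\phi_u(n)$ after $n$ steps. The probability of keeping a difference decreases with $j$, so at step $n+1$ it is at most $\E|\cG|/n$. Hence there is a fixed set $\cG$ with $|\cG|\ll H_s(V)+1$ and $\PP(V-V''\notin B')\le L^{-7}$. Now $H([V]_1'\mid Z)=H([V]_1'\mid Z,V'')\le L^{-5}$, and~\eqref{eq:info} finishes the proof.
\end{proof}

\section{Linear forms of small entropy}

Let $\cT$ be a finite set, and let $\vX=(X_1,\ldots,X_k)\colon\cT\to G^k$ and $Y\colon\cT\to G$ be any maps. We regard them as random variables, using the uniform measure on $\cT$ or on an indicated subset. No independence is assumed.

\subsection{Conditioning on random forms}
A \emph{vector of level $j\ge1$} is a random $\vc\in\Z^k$ with independent coordinates, each the sum of $2^{j-1}$ independent differences of two fair bits. The sum or difference of two independent vectors of level $j$ has level $j+1$. For $2\le j'\le j$, a vector of level $j'$ is the difference of two dependent vectors of level $j$. To see this, add a common summand to two independent vectors of level $j'-1$. We write $\E_j$ for the average over a vector $\vc$ of level $j$.

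\begin{lemma}\label{lem:capture}
Let $B$ be symmetric, $2\le K\le L$, $\Lambda\ge1$, $j_0\ge2$ and $10^{-6}\le\psi\le L$. Suppose that $\E_jH_s(\vc\cdot\vX\mid Y)\le\psi$ for $j_0\le j\le j_0+K$ and $s\ge3$. Then there are $\cT'\subseteq\cT$ with $\log(|\cT|/|\cT'|)\ll\Lambda K^5L$, an integer $\sigma\le K+5$ and a map $V\colon\cT'\to G$ such that, on $\cT'$,
$$
H_\sigma(V)\le(1+1/\Lambda)\psi,\qquad H_\sigma(V+V')-H_{\sigma+1}(V)\ll\Lambda\psi/K,
$$
where $V'$ is an independent copy of $V$. Moreover, for every symmetric $B'\supseteq\rho^\sigma B$,
\begin{equation}\label{eq:captured}
\E_jH_s'(\vc\cdot\vX)\ll\Lambda\psi/K+H_1'(V)\qquad(2\le j\le j_0,\ s\ge3).
\end{equation}
\end{lemma}

\begin{proof}
All entropies are conditioned on the coefficient vectors. An \emph{observation} consists of one bracket $[\vc\cdot\vX]_s$, with a new $\vc$, for each level in $[j_0,j_0+K]$ and each $s\in[3,K+10]$. Let $O_1,O_2,\ldots$ be observations made with independent coefficients and partitions. The numbers $b_i=H(O_{i+1}\mid Y,O_1,\ldots,O_i)$ decrease and are $O(K^2\psi)$. So $b_i-b_{i+2}\ll\psi/K$ for some $i\le K^3$.

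From now on we condition on $\cF=(Y,O_1,\ldots,O_i)$, which has entropy $O(K^5L)$. The joint entropy of three further observations is within $2(b_i-b_{i+2})$ of the sum of their entropies. The same then holds for up to three brackets taken from different observations.

Choose $j\in[j_0,j_0+K)$ and $s\in[3,K+3)$ at random, and average all entropies over this choice. Write $\approx$, $\lesssim$ and $\gtrsim$ for relations valid up to $O(\psi/K)$. Let $a$ be the average entropy of $[\vc\cdot\vX]_s$ with $\vc$ of level $j$. Increasing $j$ by $1$, or $s$ by at most $4$, changes this average by $O(\psi/K)$.

Let $F_1,F_2,F_3$ be linear forms in $\vX$ with independent coefficient vectors of level $j$, and put $C=[F_1-F_2]_s$. Every bracket of $F_i$ or of $F_i\pm F_{i'}$ below has entropy $\approx a$, and the entropies of brackets of distinct $F_i$ add up to within $O(\psi/K)$. We make three estimates.

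First, $[F_1]_{s+3}$ and $C$ nearly determine $[F_2]_{s+4}$. Their joint entropy is therefore $\gtrsim2a$, so
\begin{equation}\label{eq:c1}
H_{s+3}(F_1\mid C)\gtrsim a.
\end{equation}

Second, as in the entropic Balog--Szemer\'edi--Gowers lemma~\cite{Tao,GGMT}, let $(F_1',F_2')$ be a conditionally independent copy of $(F_1,F_2)$ given $C$. The two copies share at most $H(C)$ information. So the four brackets $[F_1]_s,[F_2]_s,[F_1']_s,[F_2']_s$ have joint entropy $\gtrsim3a$. The sums $F_1+F_2'$ and $F_2+F_1'$ differ by an element of $\rho^sB$. Hence $W=[F_1+F_2']_{s+1}$ is nearly determined both by $([F_1]_s,[F_2']_s)$ and by $([F_2]_s,[F_1']_s)$. By~\eqref{eq:common}, $H(W)\lesssim4a-3a$. Since $W$ and $C$ nearly determine $[F_1+F_1']_{s+2}$,
\begin{equation}\label{eq:c2}
H_{s+2}(F_1+F_1'\mid C)\lesssim a.
\end{equation}

Third, $[F_3]_s$, $[F_3+F_1]_s$ and $C$ nearly determine $[F_1]_{s+1}$ and $[F_2]_{s+1}$. So they have joint entropy $\gtrsim3a$, and
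\begin{equation}\label{eq:c3}
I([F_3]_s;[F_3+F_1]_s\mid C)\lesssim0.
\end{equation}

Fixing $j$, $s$, $\cF$ and $C$, together with the coefficients and partitions in them, leaves the uniform measure on a subset $\cT'$. The mean of $\log(|\cT|/|\cT'|)$ is $O(K^5L)$. Put $V=F_1$ and $\sigma=s+2$, and note that $H_\sigma(V+V')-H_{\sigma+1}(V)\ge-L^{-5}$ for every outcome. By~\eqref{eq:c1}--\eqref{eq:c3} and the selection principle, some outcome satisfies the stated bounds for $\cT'$ and $V$, and also $I([F_3]_s;[F_3+V]_s)\ll\Lambda\psi/K$.

The bracket $[F_3]_2'$ is nearly determined by $[F_3]_s$, and also by $([F_3+V]_s,[V]_1')$. By~\eqref{eq:common}, $H_2'(F_3)\ll\Lambda\psi/K+H_1'(V)$. Writing a vector of level at most $j_0$ as a difference of two vectors of level $j$, we obtain~\eqref{eq:captured}.
\end{proof}

\subsection{The inverse theorem}

\begin{prop}\label{prop:inverse}
Let $S\in[\ell^5,L^{1/10}]$ be an integer. Suppose that $H(\vc\cdot\vX\mid Y)\le E$ for every $\vc\in\Z^k$ with $\max|c_i|\le2^{S^7}$. Then there are $\cT'\subseteq\cT$ and a symmetric set $B$ with
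$$
|\cT'|\ge|\cT|\exp(-S^{32}L),\qquad\log|2^SB|\le E+L/S,
$$
such that $X_i(\omega)-X_i(\omega')\in B$ for all $i$ and all $\omega,\omega'\in\cT'$.
\end{prop}

Note that the loss in $|\cT'|$ does not depend on $k$.

\begin{proof}
We may assume $E\le L$. Apply Lemma~\ref{lem:capture} with $B=\{0\}$, $\psi=\max(E,1)$, $K=j_0=S^6$ and $\Lambda=4S$. Then apply Lemma~\ref{lem:growth}(ii). At a loss of $O(S^{31}L)$ in $\log|\cT|$, we obtain a set $B_1$ with
$$
\log|2^{3S}B_1|\le(1+\tfrac1{4S})^2(E+1)+3\le E+\tfrac{2L}{3S}.
$$
Modulo $B_1$, the averages in~\eqref{eq:captured} are at most $\psi_1=O(L/S^3)$.

Now repeatedly apply Lemma~\ref{lem:capture}, with $K=\ell^2$, $\Lambda=1$ and constant $Y$, followed by Lemma~\ref{lem:growth}(i). One step replaces the current bound $\psi$ by $O(\psi/\ell)\le\psi/2$ and lowers the highest available level by $\ell^2$. It loses $O(\ell^{10}L)$ in $\log|\cT|$. It replaces the current set by a sumset of order at most $\rho^{2\ell^2}$, plus the span of $O(\psi+1)$ new elements.

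After at most $2\ell$ steps we have $\psi\le10^{-6}$. The final set $B_*$ lies in $2^S(B_1+\langle\cG\rangle)$, where $\cG$ is a list of $O(L/S^3+\ell)$ elements. Put $B=4\rho^3B_*$. Then $2^SB\subseteq2^{3S}B_1+2^{3S}\langle\cG\rangle$, which gives the bound on $|2^SB|$.

Two independent samples from a law of entropy $x$ agree with probability at least $e^{-x}\ge1-x$. So if $\omega,\omega'$ are independent points of the final subset and $\vc$ has level $2$, the relation $\vc\cdot(\vX(\omega)-\vX(\omega'))\in\rho^3B_*$ fails with probability at most $10^{-6}$. Fix $\omega'$ so that, for at least half of the $\omega$, it fails with probability at most $10^{-5}$ over $\vc$. Let $\cT'$ consist of these $\omega$. Each coordinate of $\vc$ takes each of the values $0$ and $1$ with probability at least $1/4$. Hence, for each $i$, the relation holds for two vectors that differ by the $i$th unit vector. Thus $X_i(\omega)-X_i(\omega')\in2\rho^3B_*$, and the result follows.
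\end{proof}

\section{Sumsets of geometric progressions}

\subsection{Admissible triples}
Let $\alpha$ be a root of $f$ and put $\cO=\Z[\alpha]$. Let $R$ be a finite quotient ring of $\cO$, let $\beta$ be a unit of $R$, and put $L=\lceil\log|R|\rceil$. We call $(R,\beta,N)$ \emph{$\eps$-admissible} if
\begin{gather}
L^{1/2+\eps}\le\log N\le L^{1-\eps},\label{eq:A1}\\
\log|R/(\beta^n-1)R|\le L^{1-\eps}\qquad(1\le n\le N),\label{eq:A2}
\end{gather}
and one of the following holds:
\begin{itemize}
\item[(P)] $R=\cO/p^t\cO$ and $\beta=\alpha$, where $f$ is irreducible modulo the fixed prime $p\nmid\det A$;
\item[(S)] in each local factor of $R$, every element $\beta^n-1$ is zero or a unit.
\end{itemize}
In case (P) we have $\cO/p\cO=\F_{p^d}$, and the $p$-adic order $\nu_p$ is a valuation on $\cO$. By the binomial theorem (compare~\cite[Lemma~2.2]{MS}), there are constants $\tau_*$ and $v_*$ with
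\begin{equation}\label{eq:lift}
\nu_p(\alpha^{\tau_*n}-1)=v_*+\nu_p(n)\qquad(n\ge1).
\end{equation}

For $\cA\subseteq[0,N)$ put
$$
\cD(\cA)=\{\alpha^a(\beta^n-\beta^{n'}):0\le a<d,\ n,n'\in\cA\}.
$$
The aim of this section is the following estimate.

\begin{prop}\label{prop:sumset}
For all $\eps,C_0>0$ there is an integer $C_1=C_1(\eps,C_0)\ge5$ with the following property. If $(R,\beta,N)$ is $\eps$-admissible, $L$ is large, $|\cA|\ge N^{1-L^{-\eps}}$ and $S\ge\ell^{C_1}$, then
$$
\log|2^S\cD(\cA)|\ge L-L/\ell^{C_0}.
$$
\end{prop}

\subsection{Two facts on polynomials}
The first fact follows the method of Konyagin~\cite{Kon}.

\begin{lemma}\label{lem:cyclo}
Let $h$ be a unit of a commutative ring $G$ with $\log|G|\le L$. There is an integer $Q\ge1$ with $\log Q\ll L^{1/2}\ell^2$ and the following property. If an additive homomorphism $\xi\colon G\to\R/\Z$ satisfies $\|\xi(h^n)\|\le L^{-2}$ for $0\le n<L^6$, then $\xi((h^Q-1)^{2L})=0$.
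\end{lemma}

\begin{proof}
Two subset sums of $1,h,\ldots,h^{2L}$ coincide. So $F_0(h)=0$ for a monic $F_0$ of degree at most $2L$, with coefficients $0,\pm1$ and $F_0(0)\ne0$. Let $Q$ be the least common multiple of the orders of the roots of unity that are zeros of $F_0$. These orders $n_i$ satisfy $\sum\varphi(n_i)\le2L$, hence $\sum n_i\ll L\ell$. So there are $O(\sqrt{L\ell})$ of them, which bounds $Q$.

For $n<L^6$ let $u_n\in[-L^{-2},L^{-2}]$ represent $\xi(h^n)$. These numbers satisfy the recurrence with characteristic polynomial $F_0$, since the error is an integer of absolute value less than $1$. Extend the sequence by this recurrence. Then $u_n$ represents $\xi(h^n)$ for all $n\ge0$.

Let $F\mid F_0$ be the minimal polynomial of $(u_n)$, and let $\lambda$ be a root of $F$. Write $F(X)/(X-\lambda)=\sum b_iX^i$. Then $w_n=\sum b_iu_{n+i}$ equals $w_0\lambda^n$, and $w_0\ne0$. All roots of $F_0$ have modulus below $2$, so $\sum|b_i|\le3^{2L}$. Thus $|G|w_0$ is an algebraic integer of degree at most $2L$ whose conjugates have modulus at most $e^{4L}$. It follows that $|w_0|\ge e^{-9L^2}$. Since $|w_n|\le3^{2L}$ for $n<L^6-2L$, we get $\log|\lambda|\le O(L^{-4})$.

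By~\cite{BM}, a nonzero algebraic integer of degree $n$ that is not a root of unity has a conjugate of modulus at least $1+1/(30n^2\log6n)$. So all roots of $F$ are roots of unity, and $F$ divides $(X^Q-1)^{2L}$.
\end{proof}

\begin{lemma}\label{lem:order}
For $0\le j\le L$ there is $F_j\in\Z[X]$ with a zero of order exactly $j$ at $1$, of degree less than $L^3$, whose coefficients have absolute values summing to at most $2^{\ell^3}$.
\end{lemma}

\begin{proof}
A nonzero polynomial of degree at most $n$ with coefficients $0,\pm1$ has a zero of order $O(\sqrt n)$ at $1$; see~\cite{BEK}. By the box principle, some such polynomial has a zero there of order $\gg\sqrt{n/\log n}$. Hence for $1\le j\le L$ there is one of degree at most $L^2$ whose order is at most $j$ and $\gg j/\sqrt\ell$. (For bounded $j$ take $X-1$.) Choosing greedily, we reach order exactly $j$ with a product of $O(\ell^{3/2})$ such polynomials.
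\end{proof}

\subsection{Almost invariant sets}
Put $m=\lceil120/\eps\rceil$ and $S_0=\ell^4$. Let $\theta$ be a fixed negative power of $\ell$.

\begin{lemma}\label{lem:stable}
Let $(R,\beta,N)$ be $\eps$-admissible and let $G$ be a quotient ring of $R$. Let $\Gamma\subseteq[0,N)$ have $|\Gamma|\ge Ne^{-\kappa}$, where $\kappa=L^{-\eps/2}\log N$. Let $P,P^*\subseteq G$ be symmetric, with $\alpha\cdot P\subseteq O(1)P$ and $\alpha\cdot P^*\subseteq O(1)P^*$. Suppose that $E\ge1$, that $|L^7P|\le e^E|P|$, and that for each $n\in m(\Gamma-\Gamma)$ the set $\beta^n\cdot P$ is covered by $e^E$ translates of $P^*$. Then $G$ has an ideal $\fb$ with
$$
\log|\fb|\le\log|2^{S_0}P^*|+\theta L,\qquad\log|P\bmod\fb|\ll E/\theta^2.
$$
\end{lemma}

\begin{proof}
Put $\Lambda=\log|2^{S_0}P^*|$.

\emph{Step 1: a long progression.} We use the box argument of Croot, Ruzsa and Schoen~\cite{CRS}. Let $n_0=\tau_*p^{\lceil L^{1/2}\ell\rceil}$ in case (P), and $n_0=1$ in case (S). Let $b=\lceil L^{\eps/8}\rceil$. Let $n_1,\ldots,n_r$ list the numbers $ab^in_0$ with $0\le a<b$ and $0\le i<m-1$.

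Choose $y_1,\ldots,y_r\in[-N,N)$ at random. For each integer $0\le x\le(2e^\kappa)^r$, all the numbers $y_i+n_ix$ lie in $\Gamma$ with probability at least $(2e^\kappa)^{-r}$. So for some choice this holds for two values $x'<x$. Put $n_*=n_0(x-x')$ and $h=\beta^{n_*}$. Expanding $n$ in base $b$, we see that
$$
nn_*\in(m-1)(\Gamma-\Gamma)\quad(0\le n<L^{14}),\qquad\log n_*\le L^{-\eps/4}\log N.
$$

We define a random multiplier $\vartheta=h^n\sigma$, where $n$ is uniform in $[0,L^{14})$ and $\sigma$ is independent of $n$. In case (S), $\sigma=1$. In case (P), define $s$ by $p^s\le N/\tau_*<p^{s+1}$. The elements of $\Gamma$ in a suitable class modulo $\tau_*$ occupy at least $p^se^{-\kappa}/2$ classes modulo $\tau_*p^s$. So at least $s-2\kappa-1$ integers $i\in[0,s)$ have the form $\nu_p(n'/\tau_*)$ with $n'\in\Gamma-\Gamma$ a positive multiple of $\tau_*$. Choose one $n'$ for each such $i$, and let $\sigma$ be uniform on the corresponding elements $\alpha^{n'}-1$. By~\eqref{eq:lift}, their valuations are $v_*+i$.

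In both cases $\vartheta\cdot P$ is covered by $e^{2E}$ translates of $2P^*$.

\emph{Step 2: a minimiser.} Let $W$ be uniform on $P$, and let $W_j$ be the sum of $j$ independent copies of $W$. Put $M=2^{2\ell^3}$. For a pair $\cU=(U,Z)$, let $\size(\cU)$ be the entropy of the sum of $M^8$ independent copies of each of $U,\alpha U,\ldots,\alpha^{d-1}U$, given the side information. With $W_j$ and $\vartheta$ independent of each other and of $\cU$, put
$$
\cost_j(\cU)=H(U+\vartheta W_j\mid Z,\vartheta)-H(U\mid Z),\qquad
\Phi_j=\cost_j+\lambda\size,\qquad\lambda=\frac{20E}{\theta L}.
$$

For independent pairs $\cU_1,\cU_2$, let $\cU_+$ be their sum. Let $\cU_-$ be $U_2$ with side information $(Z_1,Z_2,U_1+U_2)$. We claim that
\begin{equation}\label{eq:submod}
\Phi_{j+1}(\cU_+)+\Phi_1(\cU_-)\le\Phi_j(\cU_1)+\Phi_1(\cU_2)+H(W_{j+1})-H(W_j).
\end{equation}
Condition on $Z_1,Z_2,\vartheta$. Then $H(U_1)+H(U_2)=H(U_1+U_2)+H(U_2\mid U_1+U_2)$. Apply the same identity to the two sums defining $\size(\cU_1)$ and $\size(\cU_2)$. Since further conditioning lowers entropy, we get $\size(\cU_+)+\size(\cU_-)\le\size(\cU_1)+\size(\cU_2)$. Applied to $U_1+\vartheta W_j$ and $U_2+\vartheta W$, the identity gives
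\begin{align*}
H(U_1+\vartheta W_j)&+H(U_2+\vartheta W)-H(U_1+U_2+\vartheta W_{j+1})\\
&\ge H(U_2+\vartheta W\mid U_1+U_2,W_j+W)\\
&\ge H(U_2+\vartheta W\mid U_1+U_2)-I(W;W_j+W).
\end{align*}
Together these prove~\eqref{eq:submod}.

Let $\Phi_*$ be the infimum of $\Phi_1$. Some $i\le2L$ has $|(i+2)P^*|\le e|iP^*|$. The uniform variable on $iP^*$ has cost at most $2E+1$ and size at most $\Lambda$. So $\Phi_*\le2E+1+\lambda\Lambda$. Choose $\cU=(U,Z)$ with $\Phi_1(\cU)\le\Phi_*+L^{-7}$. In particular, $\cost_1(\cU)\ll E/\theta$.

Multiplying $U$ by $h^j$ preserves the size and changes the cost by at most $jL/L^{14}$. Hence $\Phi_1(h^j\cU)\le\Phi_*+2L^{-7}$ for $0\le j<L^6$. Let $\cY$ be the sum of independent copies of these $L^6$ pairs. We add them one at a time, using~\eqref{eq:submod} and $\Phi_1(\cU_-)\ge\Phi_*$. This gives
$$
\Phi_{L^6}(\cY)\le\Phi_*+1+H(W_{L^6})-H(W)\le5E+\lambda\Lambda.
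$$
Thus $\size(\cY)\le\Lambda+\theta L/4$. Lemma~\ref{lem:periods} now gives $\cW$ and points $u_z$ with $\PP(U-u_Z\notin\cW)\le L^{-10}$ and
\begin{equation}\label{eq:Q}
\log|M\cQ|\le\Lambda+\theta L/4+2,\qquad\cQ=\bigcup_{a<d,\ j<L^6}\alpha^ah^j\cdot\cW.
\end{equation}

For fixed $\vartheta$ put $c_\vartheta=I(W;U+\vartheta W\mid Z)$, so that $\E c_\vartheta=\cost_1(\cU)\ll E/\theta$. With probability at least $1-L^{-10}$, the variable $W$ lies in the set $\{w\in P:U+\vartheta W-\vartheta w-u_Z\in\cW\}$, which is determined by $U+\vartheta W$ and $Z$. Let $P_\vartheta$ be a largest set of this form. Fano's inequality gives
\begin{equation}\label{eq:Ptheta}
\log|P_\vartheta|\ge\log|P|-c_\vartheta-1,\qquad\vartheta\cdot(P_\vartheta-P_\vartheta)\subseteq2\cW.
\end{equation}

\emph{Step 3: case {\rm(S)}.} Let $\fb$ be the ideal generated by $\cW$. Each $\vartheta$ is a unit, so $P_\vartheta$ lies in one coset of $\fb$. Hence $|P\bmod\fb|\,|P_\vartheta|\le|2P|$. Choosing $\vartheta$ with $c_\vartheta\ll E/\theta$ gives the second assertion.

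The span of a maximal subset $\cG\subseteq\cQ$ with distinct subset sums contains $\cQ$, and $|\cG|\le2L$. Consider the random combination of the elements of $\cG$ whose coefficients are independent sums of $L^8$ fair bits. It is supported in $M\cQ$. By Parseval's identity and the Cauchy--Schwarz inequality,
$$
\sum_{\xi\colon\fb\to\R/\Z}\ \prod_{y\in\cG}\cos^{2L^8}(\pi\xi(y))\ge|\fb|/|M\cQ|.
$$
The homomorphisms $\xi$ with $\|\xi(y)\|>L^{-3}/2$ for some $y\in\cG$ contribute at most $1$ in total. The others satisfy $\|\xi\|\le L^{-2}$ on $\cQ$. Apply Lemma~\ref{lem:cyclo} to the maps $y\mapsto\xi(y\alpha^aw)$ with $w\in\cW$. It shows that these $\xi$ vanish on $(h^Q-1)^{2L}\fb$, which equals $(h^Q-1)\fb$ by (S).

By (S) again, the number of such $\xi$ is at most $|R/(h^Q-1)R|$. Since $Qn_*\le N$, this is at most $\exp(L^{1-\eps})$ by~\eqref{eq:A2}. Now~\eqref{eq:Q} gives the bound on $|\fb|$.

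\emph{Step 4: case {\rm(P)}.} Write $G=\cO/p^t\cO$ and $w=d\log p$. For $X\subseteq G$, let $\cV(X)\subseteq[0,t)$ be the set of valuations of its nonzero elements. Looking at $p$-adic digits gives
\begin{equation}\label{eq:val}
\log|X|\le w|\cV(X-X)|,\qquad w|\cV(X)|\le\log\Bigl|pdt\bigcup_{a<d}\alpha^a\cdot X\Bigr|\quad\text{if }0\in X.
\end{equation}
For the second bound, pick one element of each valuation and multiply it by $\sum_{a<d}c_a\alpha^a$ with $0\le c_a<p$. The resulting sums are distinct.

By~\eqref{eq:Ptheta} and~\eqref{eq:val}, the set $\cV(P_\vartheta-P_\vartheta)$ omits $O(E+c_\vartheta)$ elements of $\cV(2P)$. Call $v\in\cV(2P)$ \emph{good} if it is omitted with probability at most $\theta/4$. All but $O(E/\theta^2)$ elements are good. Let $v$ be the least good element, or $v=t$ if there is none, and put $\fb=p^v\cdot G$. The first part of~\eqref{eq:val}, applied in $G/\fb$, gives $\log|P\bmod\fb|\ll E/\theta^2$. It remains to bound $t-v$ when $v<t$.

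Put $V=\nu_p(\alpha^{n_*}-1)$, so that $L^{1/2}\ell\le V\ll L^{-\eps/4}s$. For $jV\le t$, write the polynomial of Lemma~\ref{lem:order} as $F_j=(X-1)^jG_j$. Then $0<|G_j(1)|\le2^{\ell^3}L^{3j}$, so $\nu_p(G_j(1))<V$. Since $G_j(\alpha^{n_*})\equiv G_j(1)\pmod{p^V}$, the valuation $V_j$ of $F_j(\alpha^{n_*})$ lies in $[jV,(j+1)V)$.

Let $X=\bigcup_jF_j(h)\cdot2\cW$. Because $v$ is good, \eqref{eq:Ptheta} shows that $\cV(X)$ has at least $(1-\theta/4)(s-2\kappa-1)$ elements in each interval $v+v_*+V_j+[0,s)$ contained in $[0,t)$. These intervals are disjoint when $j$ runs through the multiples of $\lceil s/V\rceil+1$. Hence $|\cV(X)|\ge(1-\theta/3)(t-v)-O(s)$. On the other hand, $w|\cV(X)|\le\log|M\cQ|$ by~\eqref{eq:val}. Since $s\ll L^{1-\eps}$, we conclude from~\eqref{eq:Q} that $\log|\fb|=w(t-v)\le\Lambda+\theta L$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sumset}}
Put $\theta_0=\ell^{-C_0}$ and $\theta=\theta_0/\ell^3$. A \emph{state} is a quadruple $\fs=(\cA,\kappa,s,\fa)$. Here $\kappa\ge1$, the set $\cA\subseteq[0,N)$ has $|\cA|\ge Ne^{-\kappa}$, $s\ge0$ is an integer, and $\fa$ is an ideal of $R$. Put
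$$
\Delta(\fs)=1+\log|2^s\cD(\cA)\bmod\fa|.
$$
A \emph{successor} of $\fs$ is a state with $\cA'\subseteq\cA$, $\kappa'\ge\kappa$, $s'\le s$ and $\fa'\supseteq\fa$. Passing to a successor does not increase $\Delta$.

For $0\le i\le2m$ put $c_i=2^i\lceil10/\eps\rceil$. Define $j_{2m}=\theta^{-4}$ and $j_{i-1}=j_i^{2c_i}$, so that every $j_i$ is $\ell^{O(1)}$. Let
$$
\Pi_i(\fs)=c_i\log\kappa-\frac{s}{S_0j_i}+\frac{c_i\log|\fa|}{\ell\theta L}.
$$
On passing to a successor, none of the three terms decreases, and $\Pi_i$ increases at least twice as much as $\Pi_{i-1}$.

\emph{A chain of states.} Start from a state $\fs_{-1}$. For $i=0,\ldots,2m$, let $\fs_i=(\cA_i,\kappa_i,s_i,\fa_i)$ minimise $\log\Delta+\Pi_i$ among the successors of $(\cA_{i-1},j_i\kappa_{i-1},s_{i-1}-S_0,\fa_{i-1})$. Since $0\le\log\Delta\le\ell+1$, each term of $\Pi_i$ moves by at most $\ell+1$ in this minimisation. Hence
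\begin{equation}\label{eq:drift}
\kappa_{2m}\le L^{\eps/5}\ell^{O(1)}\kappa_{-1},\qquad s_{2m}\ge s_{-1}-\ell^{O(1)},\qquad\log|\fa_{2m}/\fa_{-1}|\ll\theta_0L/\ell .
\end{equation}
The exponents $O(1)$ depend only on $\eps$ and $C_0$. We use the construction only when
\begin{equation}\label{eq:start}
\kappa_{-1}\le L^{-3\eps/4}\log N,\qquad s_{-1}\ge\ell^{C_1}/2,\qquad\log|\fa_{-1}|\le L-\theta_0L/2,
\end{equation}
with $C_1$ so large that all the values of $s$ below are positive. By~\eqref{eq:A2}, the order of $\beta$ modulo $\fa_{2m}$ then exceeds $N$. So $\Delta_i=\Delta(\fs_i)\ge\frac12\log N$ for all $i$.

For $i\ge1$ let $\delta=\log(\Delta_{i-1}/\Delta_i)$ and $\pi=\Pi_i(\fs_i)-\Pi_i(\fs_{i-1})$. Minimality of $\fs_{i-1}$ gives $\delta\le\pi/2$. Minimality of $\fs_i$ gives $\pi\le\delta+c_i\log j_i+1$. Hence $\Delta_{i-1}\le ej_i^{c_i}\Delta_i$, and so
\begin{equation}\label{eq:hier}
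\Delta_{i-1}/j_{i-1}\le\Delta_i/j_i\le\theta^4\Delta_{2m}.
\end{equation}

\emph{Covering.} Put $P_i=2^{s_i-S_0}\cD(\cA_i)$. Let $i\ge1$, let $\cA'\subseteq\cA_i$ have $|\cA'|\ge e^{-3\kappa_{i-1}}|\cA_i|$, and put $P'=2^{s_i-S_0}\cD(\cA')$. Passing from $\fs_i$ to $(\cA',\kappa_i+3\kappa_{i-1},s_i-S_0,\fa_i)$ raises $\Pi_i$ by $O(1/j_i)$. By minimality and~\eqref{eq:hier},
\begin{equation}\label{eq:robust}
|2^{S_0}P_i\bmod\fa_i|\le\exp(O(\theta^4\Delta_{2m}))\,|P'\bmod\fa_i|.
\end{equation}
By Ruzsa's covering lemma, $P_i$ is covered modulo $\fa_i$ by $\exp(O(\theta^4\Delta_{2m}))$ translates of $2P'$. If $\cA'+n\subseteq\cA_{i-1}$, then $\beta^n\cdot2P'\subseteq P_{i-1}$. So $\beta^n\cdot P_i$ is covered modulo $\fa_i$ by as many translates of $P_{i-1}$ whenever $n$ lies in
$$
\Gamma_i=\{n:|(\cA_i+n)\cap\cA_{i-1}|\ge e^{-3\kappa_{i-1}}|\cA_i|\}.
$$

Double counting gives $|\Gamma_i|\ge|\cA_{i-1}|/2$. By averaging over $t_i\in(-N,2N)$, we can choose
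$$
\Gamma=[0,N)\cap\bigcap_{i=1}^{2m}\bigl(t_i+(-1)^i\Gamma_i\bigr)\quad\text{with}\quad|\Gamma|\ge N\prod_{i=1}^{2m}\frac{|\Gamma_i|}{3N}\ge N^{1-L^{-\eps/2}}.
$$
Then $\Gamma_1+\cdots+\Gamma_{2m}\supseteq t_0+m(\Gamma-\Gamma)$ for some integer $t_0$.

Composing the coverings, we can apply Lemma~\ref{lem:stable} in $R/\fa_{2m}$ with $P=P_{2m}$, $P^*=\beta^{-t_0}\cdot P_0$ and $E\ll\theta^4\Delta_{2m}$. The growth hypothesis is~\eqref{eq:robust} with $\cA'=\cA_{2m}$. We obtain an ideal $\fb\supseteq\fa_{2m}$ such that the state $\fs'=(\cA_{2m},\kappa_{2m},s_{2m}-S_0,\fb)$ satisfies
\begin{equation}\label{eq:out}
\log|\fb/\fa_{2m}|\le\Delta(\fs_{-1})+\theta L,\qquad\Delta(\fs')\le\theta\Delta_{2m}.
\end{equation}

\emph{Conclusion.} Suppose that the proposition fails, and start from $(\cA,L^{-\eps}\log N,S,0)$. By~\eqref{eq:drift} and~\eqref{eq:out}, the resulting state $\fs'$ satisfies~\eqref{eq:start} and has $\Delta(\fs')\le2\theta L$. Run the construction again from this state. In the second run, \eqref{eq:out} gives $\log|\fb/\fa_{2m}|\le3\theta L$. Thus passing from $\fs_{2m}$ to its successor $\fs'$ raises $\Pi_{2m}$ by $o(1)$, while it lowers $\log\Delta$ by at least $\log(1/\theta)$. This contradicts the minimality of $\fs_{2m}$. \qed

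\section{Proofs of the main results}

\subsection{Preliminary reductions}
Let $\alpha$ act on vectors as $A$, and put $\vv_0=(1,0,\ldots,0)$. The rows $\vv_0A^a$ with $0\le a<d$ span a sublattice of $\Z^d$ of finite index $D_0$. So every row $\vv\in\Z^d$ satisfies $D_0\vv=\vv_0\mu_\vv(A)$ for a unique $\mu_\vv\in\cO$. The map $\vv\mapsto\mu_\vv$ is linear and injective.

\begin{lemma}\label{lem:reduce}
Under the hypotheses of Theorem~\ref{thm:main}, put $N_1=\lceil\exp((\log q)^{1/2+\eps/2})\rceil$. There are a positive integer $T\le N^{1/2}$ and an $(\eps/4)$-admissible triple $(R,\beta,N_1)$ with $\beta=\alpha^T$ and $(\log q)^{1/2}\le L\ll\log q$, such that
\begin{equation}\label{eq:phase}
\e(\vv\vu_{j+Tn}/q)=\zeta_{\vv,j}\,\chi(\mu_\vv\alpha^j\beta^n)\qquad(\vv\in\Z^d,\ j,n\ge0).
\end{equation}
Here $|\zeta_{\vv,j}|=1$, and $\chi$ is an additive character of $R$ that is nontrivial on every nonzero ideal.
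\end{lemma}

\begin{proof}
Let $R_0$ be the quotient of $\cO$ by the annihilator of $\vu_0\bmod q$. We construct a decomposition $R_0=R'\times R$ in which $\alpha^T=1$ in $R'$ and $D_0$ is invertible in $R$. For type (P) take $R=R_0$ and $T=1$. Irreducibility modulo $p$ ensures that $p\nmid D_0$.

For type (S), first put into $R'$ the local factors above the primes that divide $D_0$ or the discriminant of $f$. This requires only a bounded $T$. In every other local factor the order of $\alpha$ is coprime to the residue characteristic, so each $\alpha^n-1$ is zero or a unit there.

As long as~\eqref{eq:A2}, with $\eps/4$, fails for some $n\le N_1$, move into $R'$ the factors in which $\alpha^{Tn}=1$, and replace $T$ by $Tn$. Each move lowers $\log|R|$ by at least $(\log|R|)^{1-\eps/4}$. So there are $O((\log q)^{\eps/4})$ moves, and $\log T\ll(\log q)^{1/2+3\eps/4}$.

For both types, $N\le\tau\le T|R|$. Hence $L\ge\frac12(\log q)^{1/2+\eps}$, and~\eqref{eq:A1} follows. For type (P), condition~\eqref{eq:A2} follows from~\eqref{eq:lift}. Finally, view $R$ as an ideal of $R_0$ and put $\chi(y)=\e(\vv_0(D_0^{-1}y)\vu_0/q)$. Then $\chi(\mu_\vv y)=\e(\vv y\vu_0/q)$ for $y\in R$. This gives~\eqref{eq:phase}, with $\zeta_{\vv,j}$ coming from $R'$. It also shows that $\chi$ is trivial on $yR$ only if $y=0$.
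\end{proof}

Our two propositions bound the number of large exponential sums.

\begin{lemma}\label{lem:large}
There is $C_2=C_2(\eps)$ such that, for every $\eps$-admissible $(R,\beta,N)$ with $L$ large, at most $\exp(L-L/\ell^{C_2})$ additive characters $\xi$ of $R$ satisfy $|\sum_{0\le n<N}\xi(\beta^n)|\ge N^{1-L^{-\eps}}$.
\end{lemma}

\begin{proof}
Put $S=\ell^{C_1(\eps/2,1)}$, $E=L/S^8$, $\kappa=L^{-\eps}\log N$ and $k=\lceil E/\kappa\rceil\le2E/\kappa$. Suppose that there are more than $e^{L-E}$ such characters. Let $\cT\subseteq[0,N)^{2k}$ be the set of solutions of $X_1+\cdots+X_{2k}=0$, where $X_i=(-1)^i\beta^{n_i}$. By orthogonality, $|\cT|\ge N^{2k}e^{-5E}$.

On $\cT$, any subsum of the $X_i$ is determined by its own coordinates $n_i$, and also by the remaining coordinates. These two groups have mutual information at most $5E$. By~\eqref{eq:common}, the subsum has entropy at most $5E$. Binary expansion now gives $H(\vc\cdot\vX)\le11L/S$ whenever $\max|c_i|\le2^{S^7}$.

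Apply Proposition~\ref{prop:inverse}, and let $\cA$ be the largest coordinate projection of $\cT'$. Then $|\cA|\ge N\exp(-S^{40}\kappa)$ and $\log|2^S\cD(\cA)|\le12dL/S$. This contradicts Proposition~\ref{prop:sumset} with $\eps/2$.
\end{proof}

The next lemma produces large coefficients from short sums. It relies on the matrix being fixed.

\begin{lemma}\label{lem:expand}
Let $1\le M\le J_0$, with $J_0$ a large integer, and put $J=J_0^3$. Let $\mu_0,\ldots,\mu_{2J}$ be nonzero elements of $\cO$ that take at most $M$ values and have conjugates $O(M)$. There is a nonzero $\gamma\in\cO$, of norm $e^{O(J)}$, such that each of the elements $2^i\alpha^a\gamma$ with $0\le i\le J_0$ and $0\le a<d$ equals $\sum_ue_u\mu_u\alpha^u$ for some integers $|e_u|\le e^{O(M)}$.
\end{lemma}

\begin{proof}
A nonzero simple nondegenerate linear recurrence of order $d$ has $O_d(1)$ zeros~\cite{ESS}. So a proper $\Q$-subspace of $\Q(\alpha)$ contains $O(1)$ powers of $\alpha$. By the box principle, for each $n<J$ the elements $\mu_u\alpha^{u-n}$ with $n\le u\le n+O(M)$ span $\Q(\alpha)$. By Cramer's rule, there is a positive integer $D_n\le D=e^{O(M)}$ such that each $D_n\alpha^{n+a}$, $a<d$, is a combination of these $\mu_u\alpha^u$ with integer coefficients of absolute value at most $D$.

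Denote conjugates by superscripts, and call an embedding \emph{expanding} if $|\alpha^{(i)}|>1$. Put
$$
\cK(b)=\{y\in\cO:|y^{(i)}|\le b\max(1,|\alpha^{(i)}|)^J\text{ for all }i\}.
$$
Given $y\in\cK(b)$, we successively subtract from it elements $\alpha^nz_n$ for $n=J,J-1,\ldots,0$. Here $z_J\in\cO$, and $z_n\in D_n\cO$ for $n<J$. We choose $z_n$ nearest to the point that agrees with $\alpha^{-n}$ times the current remainder at the expanding embeddings, and with $0$ at the others.

Then $z_J$ has conjugates $O(b)$, the other $z_n$ have conjugates $O(D)$, and the last remainder has conjugates $O(b+JD)$. Hence $\cK(b)\subseteq\cC+\cE$, where $\cC$ consists of sums $\sum e_u\mu_u\alpha^u$ with $|e_u|\le e^{O(M)}$, and $|\cE|\ll(b+JD)^{2d}$. Assign to each element of $\cK(b)$ a corresponding element of $\cE$.

By Kronecker's theorem some embedding is expanding. A volume count then gives $\log|\cK(b_0)|\gg J$ for a suitable constant $b_0$. For $y\in\cK(b_0)$, all the elements $2^i\alpha^ay$ lie in $\cK(b)$ with $b\ll2^{J_0}$. There are only $e^{O(J_0^2)}$ possible lists of elements of $\cE$ assigned to them. So two distinct $y,y'\in\cK(b_0)$ have the same list, and we take $\gamma=y-y'$.
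\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}
Take $(R,\beta,N_1)$ and $T$ from Lemma~\ref{lem:reduce}, and rename $\eps/4$ as $\eps$. Note that $\ell$ has the order of $\log\log q$. With $C_2$ from Lemma~\ref{lem:large}, put
$$
\theta=\ell^{-C_2},\qquad S=\ell^{C_2+C_1(\eps/50,C_2+1)},\qquad J_0=S^7,\qquad J=J_0^3,\qquad\eta=\frac{\theta}{\ell J}.
$$
Suppose that some cube of the stated size contains fewer than $\eta N/\ell$ of the points~\eqref{eq:points}. It suffices to derive a contradiction. Put
$$
k=\lceil L^{1+\eps/20}/\log N_1\rceil,\qquad b=\lceil L^{\eps/4}\rceil,\qquad K=kb^2.
$$
By~\eqref{eq:A1}, $L^{\eps}\le k\le K\le L^{1/2-\eps/3}$.

\emph{Step 1: most tuples have a combination with a large exponential sum.} Let $(z_1,\ldots,z_d)$ be the centre of the cube, and let $M_0=\lceil\ell^{1/(2d)}\rceil$. Let $\omega$ be the multiple of $\prod_i\cos^{2M_0}\pi(y_i-z_i)$ with mean $1$. It has $M=(2M_0+1)^d\ll\ell^{1/2}$ Fourier coefficients, each of modulus at most $1$. Thus $0\le\omega\le M$. Outside the cube, $\omega\le M\exp(-\ell^{1/(11d)})\le\eta/\ell$. So the mean of $\omega$ over the points~\eqref{eq:points} is $o(\eta)$.

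Let $\cX=[0,L)\times[0,N_1)$. For $x=(j,n)\in\cX$ put $\bar x=\alpha^j\beta^n$. By averaging, there is $n_0<N/2$ such that the mean of $\omega(\vu_{n_0+j+Tn}/q)$ over $j<L$ and $n<2N_1$ is at most $\eta/2$. Put $\omega_{x,n'}=\omega(\vu_{n_0+j+T(n+n')}/q)$. Then
\begin{equation}\label{eq:avoid}
\E_{x\in\cX}\,\omega_{x,n'}\le\eta\qquad(0\le n'<N_1).
\end{equation}
We absorb the factor $\alpha^{n_0}$ into $\chi$. By Lemma~\ref{lem:large}, the set
$$
\Omega=\bigl\{y\in R:|\E_{n'<N_1}\chi(y\beta^{n'})|\ge e^{-\sqrt L}\bigr\}
$$
has $\log|\Omega|\le L-\theta L$.

For independent uniform $x_1,\ldots,x_K\in\cX$, consider the polynomial
$$
F(z)=\E_{n'<N_1}\prod_{i=1}^K(1-z\omega_{x_i,n'}).
$$
We have $F(0)=1$. By~\eqref{eq:avoid} and Markov's inequality, $\max_{|z|\le2}|F(z)|\le e^{3\eta K}$ with probability at least $1-e^{-\eta K}$. Suppose that this bound holds.

Expand $\omega$ into its Fourier series and use~\eqref{eq:phase}. The term with frequencies $\vv_1,\ldots,\vv_K$, of which $r$ are zero, is a constant of modulus at most $1$ times
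$$
(1-z)^rz^{K-r}\,\E_{n'}\chi(y\beta^{n'}),\qquad y=\sum_i\mu_{\vv_i}\bar x_i.
$$
For $|z|\le2$, the terms with $y\notin\Omega$ contribute at most $(3M)^Ke^{-\sqrt L}\le1/2$. Let $r_0$ be the least value of $r$ among the other terms. Their sum vanishes to order at least $r_0$ at $z=1$, and has modulus at least $1/2$ at $z=0$. Jensen's formula gives $2^{r_0-1}\le e^{3\eta K}+1/2$, so $r_0\le5\eta K$.

For the exceptional tuples we take all $\vv_i=0$. We have thus chosen frequencies, as functions of the tuple, such that
\begin{equation}\label{eq:inOmega}
\sum_{i=1}^K\mu_{\vv_i}\bar x_i\in\Omega
\end{equation}
always holds, and the expected proportion of zero frequencies is at most $6\eta$. Permute the variables $Y_i=(\vv_i,x_i)$ at random. They become exchangeable, and the $x_i$ remain independent and uniform.

\emph{Step 2: passing to independent summands.} The numbers $a_i=H(Y_{i+1}\mid Y_1,\ldots,Y_i)$, $0\le i<K$, decrease. They are at most $\log|\cX|+\log M$, and their mean is at least $\log|\cX|$. So $a_{kb}\ge\log|\cX|-\log M$, and some $i<kb$ has $a_i-a_{i+k}\le2(\log M)/b$.

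Put $\cF=(Y_1,\ldots,Y_i)$, and let $\nu$ be the law of $Y_{i+1}$ given $\cF$. Since the $x_j$ are independent and the $Y_j$ are exchangeable,
$$
(K-i)I(x_{i+1};\cF)\le I(x_{i+1},\ldots,x_K;\cF)\le i\log M.
$$
By Pinsker's inequality, the $\cX$-marginal of $\nu$ is on average within $L^{-\eps/9}$ of uniform in total variation.

Let $\Sigma=\sum_{i<j\le i+k}\mu_{\vv_j}\bar x_j$. The block $Y_{i+1},\ldots,Y_{i+k}$ shares at most $K\log M$ information with all the other $Y_j$. By~\eqref{eq:inOmega}, $H(\Sigma)\le\log|\Omega|+K\log M$.

For $i\le j<i+k$, the law of $Y_{j+1}$ given its predecessors has mean relative entropy $a_i-a_j$ with respect to $\nu$. So, given $\cF$, we can couple the block term by term with $k$ independent samples from $\nu$, with at most $kL^{-\eps/9}$ disagreements on average. Let $\Sigma'$ be the sum formed from the independent samples. Listing the disagreements shows that
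$$
H(\Sigma'-\Sigma)\ll k+kL^{-\eps/9}\log N_1=o(\theta L).
$$
Hence $H(\Sigma'\mid\cF)\le L-3\theta L/4$.

By the selection principle with $\Lambda=4/\theta$, we can fix $\nu$ with three properties:
\begin{itemize}
\item the sum of $k$ independent copies of $\mu_\vv\bar x$ has entropy at most $L-\theta L/2$;
\item $\nu(\vv=0)\ll1/(\ell J)$;
\item the $\cX$-marginal of $\nu$ is within $O(1/(\ell J))$ of uniform.
\end{itemize}

\emph{Step 3: absorbed elements.} Put $r=\lceil L^{\eps/100}\rceil$. Let $U$ be the sum of $\lfloor k/r\rfloor$ independent copies of $\mu_\vv\bar x$, and let $U^+$ be such a sum with one more copy. By~\eqref{eq:KV}, $H(U^+)-H(U)\le2rL/k$. Call $y\in R$ \emph{absorbed} if
$$
D(U+y\,\|\,U^+)\le\delta,\qquad\text{where}\quad\delta=2\ell JrL/k.
$$
By the equality case of~\eqref{eq:div}, the element $\mu_\vv\bar x$ is absorbed with probability at least $1-1/(\ell J)$. So for all but a proportion $O(1/(\ell J))$ of $x\in\cX$, there is a nonzero frequency $\vv$ for which $\mu_\vv\bar x$ is absorbed.

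For at least half of the $(j,n)\in\cX$, this holds at all the points $(j+u,n)$ with $0\le u\le2J$. By the box principle, there are $j$, nonzero elements $\mu_0,\ldots,\mu_{2J}$ among the $\mu_\vv$, and a set $\cA\subseteq[0,N_1)$ with $|\cA|\ge\frac12M^{-2J-1}N_1$, such that
$$
\mu_u\alpha^{j+u}\beta^n\ \text{ is absorbed for all }n\in\cA\text{ and }0\le u\le2J.
$$

\emph{Step 4: conclusion.} Take $\gamma$ from Lemma~\ref{lem:expand}, and put
$$
k'=\lfloor\theta L/(4r\delta)\rfloor\ge L^{1+\eps/40}/\log N_1.
$$
On $\cT=\cA^{k'}$, let $\vX$ have the entries $\gamma\alpha^{j+a}\beta^{n_i}$ with $0\le a<d$ and $1\le i\le k'$. If the integer vector $\vc$ has entries of absolute value at most $2^{J_0}$, then Lemma~\ref{lem:expand} gives
$$
\vc\cdot\vX=\sum_{i,u}e_{i,u}\mu_u\alpha^{j+u}\beta^{n_i},\qquad|e_{i,u}|\le r_1,
$$
where the integer $r_1=J_0e^{O(M)}=L^{o(1)}$ does not depend on $\vc$.

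Put $Y=r_1\sum_{i,u}\mu_u\alpha^{j+u}\beta^{n_i}$. Then $Y+\vc\cdot\vX$ is a sum of absorbed elements, at most $2r_1(2J+1)\le r$ for each $i$. Write it as $T_1+\cdots+T_r$, where each $T_s$ contains at most one element for each $i$. The summands within one $T_s$ are independent. Let $U_1,\ldots,U_r$ be independent copies of $U$. By~\eqref{eq:KV} and~\eqref{eq:div}, $I(T_s;U_s+T_s)\le k'\delta$. Therefore
$$
H(\vc\cdot\vX\mid Y)\le H\Bigl(\sum_s(U_s+T_s)\Bigr)\le H\Bigl(\sum_sU_s\Bigr)+\sum_sI(T_s;U_s+T_s)\le L-\frac{\theta L}4 .
$$

Apply Proposition~\ref{prop:inverse}, and let $\cA'$ be the largest coordinate projection of $\cT'$. Then
$$
|\cA'|\ge|\cA|\exp(-S^{32}L/k')\ge N_1^{1-L^{-\eps/50}},\qquad\gamma\alpha^j\cdot\cD(\cA')\subseteq B.
$$
Multiplication by $\gamma\alpha^j$ on $R$ has a kernel of size $|R/\gamma R|\le e^{O(J)}$. Hence
$$
\log|2^S\cD(\cA')|\le L-\theta L/4+L/S+O(J)<L-L/\ell^{C_2+1}.
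$$
This contradicts Proposition~\ref{prop:sumset} with $\eps/50$. \qed

Corollary~\ref{cor:digits} follows on taking $A=g$ and $\vu_0=a$, since a string starts at position $n+1$ exactly when the fractional part of $ag^n/q$ lies in the corresponding interval.

\subsection{Proof of Theorem~\ref{thm:sharp}}
For large $y$, choose $\lceil y^{1-2\eps}\rceil$ primes $r\in[y,2y]$. The numbers $q_r=(g^r-1)/(g-1)$ are pairwise coprime and coprime to $g-1$. So $g$ has order $r$ modulo every prime power dividing $q_r$, and $q=\prod q_r$ is of type (S).

Take $u_0/q=\sum1/q_r$. The period is $\tau=\prod r$. Since $\log q\ll y^{2-2\eps}$, we have $\log\tau\ge y^{1-2\eps}\log y\ge(\log q)^{1/2-\eps}$. The fractional part of $g^n/q_r$ has mean $1/r$ over a period. Hence $\|g^nu_0/q\|$ has mean at most $\sum1/r\le2y^{-2\eps}$. The proportion of points in $[1/3,2/3]$ is therefore at most $6y^{-2\eps}\le(\log q)^{-\eps}$. \qed

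\section{Comments}

Some condition on $q$ is needed in Theorem~\ref{thm:main}. The number
$$
(2^j-1)^{-2}=\sum_{n\ge1}n2^{-j(n+1)}
$$
has binary period $j(2^j-1)$. Yet its first $N=\lfloor\exp(j^{3/4})\rfloor$ digits include only $O(Nj^{-1/4})$ ones.

In case (S), Proposition~\ref{prop:sumset} and Lemma~\ref{lem:large} do not require the multiplier to be small. They apply to $R=\F_p$ and any $\beta$ of order greater than $N$, for $N$ in the range~\eqref{eq:A1}.

The main open question is whether the points~\eqref{eq:points} are equidistributed in the range of Theorem~\ref{thm:main}. Our argument needs runs of $(\log\log q)^{O(1)}$ consecutive terms with absorbed multiples, in order to apply Lemma~\ref{lem:expand}. An almost avoided cube supplies such runs, but we do not know how to obtain them from a single large exponential sum. The length of these runs is also the source of the power of $\log\log q$ in the theorem.

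\end{document}
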